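\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Main}{Theorem}
\newtheorem{Cor}[Main]{Corollary}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Rk}[Thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ddb}{\ii\partial\bar\partial}
\newcommand{\Tv}{T^{\mathrm v}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Singular symplectic fibrations and vortex forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Perutz used the abelian vortex equations to put a closed, fibrewise K\"ahler two-form on the relative symmetric product of a surface bundle, and computed its cohomology class. We extend his theorem to fibrations with singular fibres. The form extends as a closed current, and his formula acquires a correction given by a Zariski decomposition. For nodal fibres we determine the potential up to a bounded error.

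We also show that the form needs no auxiliary line bundle. It is K\"ahler on the total space whenever the original form is K\"ahler. For a symplectic fibred four-manifold it is symplectic once the vortex parameter passes an explicit threshold.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Symmetric products of singular fibrations}
Let $f\colon X\to S$ be a proper surjective map of connected oriented manifolds, with connected fibres and $\dim X=\dim S+2$. Let $S^\circ$ be the set of regular values. A superscript $\circ$ on a space over $S$ denotes its restriction to $S^\circ$.

\begin{Defn}\label{def}
A {\bf locally Hamiltonian structure} on $f$ consists of a closed two-form $\Omega$ on $X$, positive on the regular fibres, and an $\Omega$-positive complex structure $j$ on the vertical tangent bundle $\Tv X^\circ$.

If $f$ has critical points, we require that $S$ be a surface and that there be finitely many critical values. Over a disc about each of them, $f$ is to be a holomorphic map on a complex surface, inducing $j$, and $\Omega$ is to be of type $(1,1)$ and positive on $\ker Df$.
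\end{Defn}

Singular fibres may be reducible or non-reduced. We call $f$ {\bf Lefschetz} if each singular fibre contains just one critical point, which is non-degenerate. We write $a$ for the area of a regular fibre.

Fix $r\geq1$, and let $B\to S$ be the space of effective Cartier divisors of degree $r$ on the fibres of $f$. Then $B^\circ$ is the relative symmetric product, with the smooth structure determined by $j$ \cite{DS,Per}. Over the discs, $B$ is open in the relative Hilbert scheme. Since deformations of a Cartier divisor on a curve are unobstructed, $B$ is a manifold and $B\to S$ is a submersion.

When $f$ is Lefschetz, the whole relative Hilbert scheme $H$ is a manifold, proper over $S$, and $H\setminus B$ is a submanifold of complex codimension two \cite{DS,Ran}. Hence $H^2(H;\R)=H^2(B;\R)$.

The manifold $Y=B\times_SX$ contains the universal divisor $\Delta$, with dual class $\delta$. Let $p\colon Y\to B$ be the projection. Following \cite{Per}, put
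\[ c^{[k]}=p_!(c\smile\delta^k),\qquad c\in H^*(X;\R). \]

\subsection{Statement of results}
Perutz's theorem \cite[Theorem 1]{Per} assumes that $f$ is a submersion, that $\tau>2\pi r/a$, and that $X$ carries a line bundle of fibre degree $r$. It produces a closed two-form on $B$, in the class $2\pi(\tau[\Omega]^{[1]}-\pi1^{[2]})$, which restricts to the vortex K\"ahler form on each fibre. We remove the first and third assumptions.

Let $E$ be a connected component of the fibre of $B$ over a critical value $s$. Let $C_i$ be the irreducible components of $X_s$, and put
\[ a_i=\int_{C_i}\Omega,\qquad d_i=\deg\cO(D)|_{C_i}\quad(D\in E). \]
Define
\begin{equation}\label{mu}
\mu(E)=\max\Big\{\sum_i(2\pi d_i-\tau a_i)z_i+\pi Z^2\;:\;Z=\sum_i z_iC_i,\ z_i\in\R_{\geq0}\Big\}.
\end{equation}
For the maximising $Z$, the divisor $2\pi Z$ is the negative part in the relative Zariski decomposition of $\tau\Omega-2\pi D$.

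\begin{Main}\label{main}
Let $(\Omega,j)$ be a locally Hamiltonian structure on $f$, and let $\tau>2\pi r/a$. These data alone determine a closed two-form $v$ on $B^\circ$. It is compatible with base change, and restricts on each fibre to the vortex K\"ahler form with parameter $\tau$.

The form $v$ is locally integrable on $B$ and defines a closed current $\bar v$. Near the singular fibres, $\bar v$ has locally bounded $\partial\dbar$-potentials. Its class is
\[ [\bar v]=2\pi\Big(\tau[\Omega]^{[1]}-\pi1^{[2]}-\sum_E\mu(E)[E]\Big)\in H^2(B;\R). \]
If $f$ is Lefschetz, $v$ also defines a closed current on $H$, with the same class.
\end{Main}

\begin{Rk}
We have $\mu(E)\geq0$, with equality exactly when $\tau a_i\geq2\pi d_i$ for every $i$. So the correction measures the failure of Bradlow's inequality on the individual components. For a reducible Lefschetz fibre,
\[ \mu(E)=\frac1{4\pi}\max\{0,\;2\pi d_1-\tau a_1,\;2\pi d_2-\tau a_2\}^2. \]
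The line bundle required in \cite{Per} need not exist, even for a submersion. An example is the sphere bundle of an $\mathrm{SO}(3)$-bundle with $W_3\neq0$, for odd $r$. When it does exist, $v$ is Perutz's form (Remark \ref{compare}).
\end{Rk}

We next ask when $v$ is non-degenerate on the total space. For $\zeta\in TS^\circ$, let $\tilde\zeta$ be the lift which is $\Omega$-orthogonal to the fibre. An almost complex structure $J_S$ on $S$ gives one on $X^\circ$, namely $J=j\oplus J_S$. Its Nijenhuis tensor defines an antilinear endomorphism of $\Tv X^\circ$,
\[ N_\zeta V=[J\tilde\zeta,JV]-[\tilde\zeta,V]-J[J\tilde\zeta,V]-J[\tilde\zeta,JV]. \]
Let $\|N_\zeta\|$ be its pointwise operator norm, and let $\kappa$ be the Gauss curvature of the fibre metric $\Omega(\cdot,j\cdot)$. When $\Omega$ tames $J$, set
\[ \tau_0=\sup\left(\frac{\|N_\zeta\|^2}{8\,\Omega(\tilde\zeta,J\tilde\zeta)}-\kappa\right). \]
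The supremum is over $\zeta\ne0$, and over the points of those regular fibres on which $N$ is not identically zero.

\begin{Main}\label{positive}
If $\Omega$ tames $J$ and $\tau>\max(2\pi r/a,\tau_0)$, then $v$ is symplectic on $B^\circ$. If $f$ is holomorphic and $\Omega$ is K\"ahler, then $v$ is K\"ahler on $B^\circ$ for every $\tau>2\pi r/a$.
\end{Main}

For a closed four-manifold, the taming condition says that $\Omega$ is symplectic. In that case $\tau_0<\infty$, provided $J_S$ is the given complex structure near the critical values. Some threshold is necessary (Remark \ref{needed}), but we do not claim that $\tau_0$ is optimal.

Our last theorem describes the singularities of $v$. In its first part the base may have any dimension.

\begin{Main}\label{nodal}
\emph{(a)} Let $f\colon X\to S$ be a proper holomorphic map of complex manifolds whose fibres are connected nodal curves, generically smooth. Let $\Omega$ be K\"ahler, let $\tau>2\pi r/a$, and let $D\in B$ lie over $s$. At each node $e$ of $X_s$, joining $C_{e'}$ to $C_{e''}$, write the family as $xy=t_e$, and put $\ell_e=-\log|t_e|^2$. Then on $B^\circ$, near $D$, we have $v=\ddb\varrho$ with
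\[ \varrho=\min_{z_i\geq0}\Big\{\sum_i(\tau a_i-2\pi d_i)z_i+\pi\sum_e\frac{(z_{e'}-z_{e''})^2}{\ell_e}\Big\}+O(1). \]

\emph{(b)} In Theorem \ref{main}, let $f$ be Lefschetz, and suppose that $\tau a_i\geq2\pi r$ for all components of singular fibres. Near any point of $H\setminus B$ there are coordinates $(t_1,t_2,\dots)$ in which $H\to S$ is $t_1t_2$ and $\bar v$ has a potential
\[ \varrho=2\pi\,\frac{\log|t_1|\,\log|t_2|}{\log|t_1t_2|}+O(1). \]
\end{Main}

In the situation of (b), therefore, $v$ has no smooth extension to $H$. One consequence is that its volume differs from the cohomological prediction.

\begin{Cor}
In Theorem \ref{nodal}(b), suppose that $X$ is closed, with $n$ singular fibres, and that $r=1$. Then
\[ \int_{X^\circ}v^2=4\pi^2\big(\tau[\Omega]-\pi c_1(\Tv X)\big)^2-\frac{4\pi^4}{3}\,n. \]
\end{Cor}

\begin{proof}
Here $H=X$, $[\Omega]^{[1]}=[\Omega]$, $1^{[2]}=c_1(\Tv X)$, and every $\mu(E)$ is zero. Near the singular fibres, the potentials of $\bar v$ are plurisubharmonic up to smooth terms (\S\ref{arbitrary}), and locally bounded away from the nodes. So $\bar v^2$ is a well-defined measure, of total mass $[\bar v]^2$ by Stokes' theorem. It charges the singular fibres only at the nodes, and its atom at a node depends only on the potential modulo bounded functions \cite[Ch.~III]{Dem}, \cite{Ras}.

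Let $g(\log|t_1|,\log|t_2|)$ be locally bounded off the origin, with $g$ convex, increasing and homogeneous of degree one. The atom of $(\frac\ii\pi\partial\dbar g)^2$ is twice the area of the part of the positive quadrant lying below the gradient image of $g$ \cite{Ras}. For $g=s_1s_2/(s_1+s_2)$, that image is the curve $\sqrt x+\sqrt y=1$, and the area is $1/6$. Each node therefore carries mass $(2\pi^2)^2/3$.
\end{proof}

\subsection{Earlier work}
The vortex K\"ahler class of a single surface was found by Manton and Nasir \cite{MN}. Salamon \cite{Sal} treated families over the circle, and Perutz \cite{Per} treated surface bundles over any base, by integrating the curvature of a universal connection. Later fibre integral formulae, due to Biswas and Schumacher \cite{BS} and Baptista \cite{Bap}, allow other gauge groups and higher dimensions, but keep the underlying K\"ahler manifold fixed. Our definition of $v$ is Perutz's, with an extra exact term taken from Baptista's formula. Eriksson and Rom\~ao \cite{ER} relate the vortex form of a fixed curve to Deligne pairings.

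The closest precedent for Theorem \ref{positive} is the work of \'Alvarez-C\'onsul, Garcia-Fernandez, Garc\'ia-Prada, Pingali and Yao \cite{AGGPY}. For a fixed divisor on a fixed surface, they prove convexity of a reduced energy along geodesics of K\"ahler potentials. The density $\varepsilon$ of Lemma \ref{formula} appears in their moment map for Hamiltonian diffeomorphisms.

Donaldson and Smith \cite{DS} and Usher \cite{Ush} work on $H$ with auxiliary two-forms. We know of no earlier study of the vortex form itself at a singular fibre. Theorem \ref{nodal} is a nonlinear counterpart of the asymptotics of height pairings, which are governed by Green's functions on the dual graph \cite{HJ,BHJ}. The function $s_1s_2/(s_1+s_2)$ and the accompanying loss of mass are known in that setting \cite{BKK}. The constraints $z_i\geq0$, which come from the nonlinear term in the vortex equation, have no analogue there.

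\section{The vortex equations}

\subsection{Review}\label{review}
From now on, $\omega=\tau\Omega$. Let $\Sigma$ be a regular fibre, $D\in\sym^r(\Sigma)$, and $\psi$ the canonical section of $\cO(D)$. Given a hermitian metric with Chern connection $A$, write $u=|\psi|^2$ and $\Theta=\ii F_A$. The vortex equation is
\begin{equation}\label{vortex}
\Theta=(1-u)\,\omega.
\end{equation}
(The Higgs field of \cite{Per} is $\sqrt{2\tau}\,\psi$.) For $\tau a>2\pi r$, exactly one metric solves it \cite{Bra,GP}. Integration gives
\begin{equation}\label{mass}
\int_\Sigma u\,\omega=\tau a-2\pi r.
\end{equation}

We record a variation $(\dot A,\dot\psi)=(-\ii\alpha,\phi)$ as a pair $w=(\alpha,\phi)$, where $\alpha$ is a real one-form. Through $(\alpha^{0,1},\phi)$, these pairs form a complex vector space. Give it the $L^2$ hermitian product of the metric $\omega(\cdot,j\cdot)$, conjugate-linear in the first variable. Put
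\[ \sigma(w,w')=2\im\langle w,w'\rangle=\int_\Sigma\alpha\wedge\alpha'+2\im(\bar\phi\phi')\,\omega. \]
The infinitesimal gauge transformations form the space
\[ \fg=\{(dg,\ii g\psi):g\in C^\infty(\Sigma,\R)\}. \]
The linearised vortex equations are
\begin{equation}\label{lin}
Rw:=\dbar_A\phi-\ii\alpha^{0,1}\psi=0,\qquad d\alpha+2\re(\bar\psi\phi)\,\omega=0.
\end{equation}
The second of these is equivalent to $\sigma(w,\fg)=0$. We use the standard fact that $T_D\sym^r(\Sigma)$ is the space of solutions of \eqref{lin} modulo $\fg$, and that $\sigma$ induces on it the vortex K\"ahler form \cite{Sal}, \cite[\S2.1]{Per}.

\subsection{The closed two-form}
The universal divisor defines a line bundle $\cO(\Delta)\to Y$, holomorphic along the fibres of $p$, with a section $\psi$. Over $B^\circ$, give it the metric which solves \eqref{vortex} on each fibre. This metric is smooth by the implicit function theorem, since the linearisation $\frac12d^*d+u$ of \eqref{vortex} is invertible.

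Extend the fibrewise Chern connections to a unitary connection $\nabla$ over $Y^\circ$, and write
\[ \Theta=\ii F_\nabla,\qquad \lambda=\im(\bar\psi\,\nabla\psi). \]
For a closed two-form $\Theta'$ on $Y$, put
\[ \cF(\Theta')=p_*\big(\Theta'\wedge\omega-\tfrac12\Theta'\wedge\Theta'\big). \]
Here $p_*$ is integration along the fibre, or push-forward of currents where there are singular fibres.

\begin{Defn}
The {\bf vortex form} is the closed two-form
\[ v=\cF(\Theta)+d\,p_*(\lambda\wedge\omega) \]
on $B^\circ$.
\end{Defn}

\begin{Lem}\label{indep}
The form $v$ does not depend on the extension $\nabla$.
\end{Lem}

\begin{proof}
Any other extension is $\nabla-\ii\beta$, where $\beta$ is a real one-form vanishing on the fibres. It has curvature $\Theta+d\beta$, and $\lambda$ is replaced by $\lambda-u\beta$. So $v$ changes by
\[ d\,p_*\Big(\beta\wedge\big((1-u)\omega-\Theta-\tfrac12d\beta\big)\Big). \]
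Both factors restrict to zero on every fibre, so the fibre integral vanishes.
\end{proof}

In particular, $v$ is compatible with base change.

Call $\nabla$ {\bf normalised} if $p_*(\lambda\wedge\omega)=0$, so that $v=\cF(\Theta)$. By \eqref{mass}, any extension can be normalised by a one-form $\beta$ pulled back from $B^\circ$. Normalised connections can be patched by partitions of unity on $B^\circ$.

Where $f$ is holomorphic and $\Omega$ has type $(1,1)$, the Chern connection on the total space is normalised. Indeed $\lambda=\im\partial u$, and $p_*(u\omega)$ is constant. It follows that $v$ has type $(1,1)$ there.

\begin{Rk}\label{compare}
With its constants read so as to give the stated cohomology class, the form of \cite{Per} is $\cF(\Theta)$ for an extension satisfying a Coulomb gauge condition. Integrating that condition over a fibre shows that the extension is normalised. Hence that form equals $v$, and is itself independent of the line bundle and reference connection used to construct it.
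\end{Rk}

For $\xi\in T_DB^\circ$ lying over $\zeta\in TS^\circ$, let $\tilde\xi=(\xi,\tilde\zeta)$. This is a vector field along the fibre $\Sigma=p^{-1}(D)$. Put
\[ w_\xi=(\alpha_\xi,\phi_\xi)=\big(\iota_{\tilde\xi}\Theta|_\Sigma,\ \nabla_{\tilde\xi}\psi\big). \]

\begin{Lem}\label{formula}
Let $\varepsilon=\big(|\partial_A\psi|^2+(1-u)^2\big)\omega$ on $\Sigma$. Then $\int_\Sigma\varepsilon=2\pi r$, and
\[ v(\xi,\xi')=\sigma(w_\xi,w_{\xi'})+\int_\Sigma\omega(\tilde\zeta,\tilde\zeta')\,\varepsilon. \]
\end{Lem}

\begin{proof}
We have
\[ \Theta+d\lambda=(1-u)\Theta+\im(\overline{\nabla\psi}\wedge\nabla\psi). \]
This restricts to $\varepsilon$ on $\Sigma$, which gives the first claim.

Now contract $(\Theta+d\lambda)\wedge\omega-\frac12\Theta^2$ with $\tilde\xi$ and $\tilde\xi'$, and restrict to $\Sigma$. Since $\iota_{\tilde\xi}\omega$ and $\iota_{\tilde\xi'}\omega$ vanish on $\Sigma$, the result is
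\[ \Theta(\tilde\xi,\tilde\xi')\big((1-u)\omega-\Theta\big)+2\im(\bar\phi_\xi\phi_{\xi'})\,\omega+\omega(\tilde\zeta,\tilde\zeta')\,\varepsilon+\alpha_\xi\wedge\alpha_{\xi'}. \]
The first term vanishes by \eqref{vortex}.
\end{proof}

If $\xi$ is vertical, $w_\xi$ is the corresponding variation of the vortex. So $v$ restricts to the vortex K\"ahler form on each fibre of $B^\circ$.

\section{Positivity}

\subsection{The horizontal part of the form}
Since $v$ is non-degenerate on the fibres, each $\zeta\in T_sS^\circ$ has a unique $v$-horizontal lift at $D\in B_s$. Define
\[ \dot j_\zeta V=[\tilde\zeta,jV]-j[\tilde\zeta,V],\qquad \rho_\zeta=-\tfrac\ii2\,\partial_A\psi\circ\dot j_\zeta\in\Omega^{0,1}(\cO(D)). \]
The operator $RR^*=\dbar_A\dbar_A^*+u$ on $\Omega^{0,1}(\cO(D))$ is elliptic. It is positive definite, because $\psi$ has isolated zeros. Let $G$ be its inverse.

\begin{Prop}\label{horizontal}
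If $\xi,\xi'$ are the $v$-horizontal lifts of $\zeta,\zeta'$, then
\[ v(\xi,\xi')=2\im\langle\rho_\zeta,G\rho_{\zeta'}\rangle+\int_\Sigma\omega(\tilde\zeta,\tilde\zeta')\,\varepsilon. \]
\end{Prop}

\begin{proof}
Let $\xi_0$ be any lift of $\zeta$, and choose a path in $B^\circ$ tangent to it. Identify the surfaces along the path by $\Omega$-horizontal transport, and the line bundles by $\nabla$-parallel transport. This preserves the area form and the hermitian metric. The complex structure has derivative $\dot j_\zeta$, and the vortex has derivative $w_{\xi_0}$. Differentiating $d_A\psi+\ii\,d_A\psi\circ j=0$ and \eqref{vortex} gives
\[ Rw_{\xi_0}=\rho_\zeta,\qquad \sigma(w_{\xi_0},\fg)=0. \]

The pair $w^0=R^*G\rho_\zeta$ satisfies the same two equations, because it is orthogonal to the complex subspace $\ker R$, which contains $\fg$. Hence $w_{\xi_0}-w^0$ solves \eqref{lin}, and so lies in $w_\eta+\fg$ for some vertical vector $\eta$.

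Put $\xi=\xi_0-\eta$, so that $w_\xi\in w^0+\fg$. For vertical $\eta'$, the pair $w_{\eta'}$ solves \eqref{lin}, so Lemma \ref{formula} gives $v(\xi,\eta')=0$. Thus $\xi$ is the horizontal lift. Finally,
\[ \sigma(w_\xi,w_{\xi'})=2\im\langle R^*G\rho_\zeta,R^*G\rho_{\zeta'}\rangle=2\im\langle\rho_\zeta,G\rho_{\zeta'}\rangle, \]
and Lemma \ref{formula} completes the proof.
\end{proof}

\subsection{The estimate}
\begin{proof}[Proof of Theorem \ref{positive}]
Give $B^\circ$ the almost complex structure which is standard on the fibres and lifts $J_S$ on the $v$-horizontal spaces. We call it $J$ too, and show that $v$ tames it. It suffices to consider a horizontal vector $\xi$ over $\zeta\neq0$.

Put
\[ \rho'=\tfrac12(\rho_\zeta-\ii\rho_{J_S\zeta}),\qquad \rho''=\tfrac12(\rho_\zeta+\ii\rho_{J_S\zeta}). \]
The definitions give $\dot j_\zeta+j\,\dot j_{J_S\zeta}=jN_\zeta$, and hence $\rho''=\frac14\partial_A\psi\circ N_\zeta$. By Proposition \ref{horizontal},
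\begin{equation}\label{signs}
v(\xi,J\xi)=2\langle\rho',G\rho'\rangle-2\langle\rho'',G\rho''\rangle+\int_\Sigma\omega(\tilde\zeta,J\tilde\zeta)\,\varepsilon.
\end{equation}
If $N$ vanishes on $\Sigma$, this is positive.

Otherwise $\tau>\tau_0$ implies that $\tau+\kappa>0$ on $\Sigma$. Regard $\chi\in\Omega^{0,1}(\cO(D))$ as a section of $\cO(D)\otimes T\Sigma$, a bundle with curvature $(1-u+\kappa/\tau)\omega$. The Bochner formula gives
\[ \|\dbar_A^*\chi\|^2=\|\nabla^{1,0}\chi\|^2=\|\nabla^{0,1}\chi\|^2+\int_\Sigma(1-u+\kappa/\tau)|\chi|^2\omega. \]
Therefore $\langle\chi,RR^*\chi\rangle\geq\int(1+\kappa/\tau)|\chi|^2\omega$. Taking $\chi=G\rho''$ and using Cauchy--Schwarz, we find
\begin{align*}
2\langle\rho'',G\rho''\rangle\leq2\int_\Sigma\frac{|\rho''|^2}{1+\kappa/\tau}\,\omega
&=\int_\Sigma\frac{\tau\|N_\zeta\|^2}{8(\tau+\kappa)}\,|\partial_A\psi|^2\omega\\
&\leq\int_\Sigma\omega(\tilde\zeta,J\tilde\zeta)\,|\partial_A\psi|^2\omega.
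\end{align*}
So $v(\xi,J\xi)\geq\int\omega(\tilde\zeta,J\tilde\zeta)(1-u)^2\omega$. This is positive, since $u$ vanishes on $D$.

In the K\"ahler case, $J$ is the given complex structure on $X^\circ$, so $N=0$. Moreover $v$ has type $(1,1)$, so its horizontal spaces are complex, and $J$ is the given complex structure on $B^\circ$. Hence $v$ is K\"ahler.
\end{proof}

\begin{Rk}\label{needed}
Let $X=T^2\times\D$ and $\Omega=\Omega_{T^2}+c\,\Omega_\D$. Let $j$ be a non-constant family of flat structures which is antiholomorphic in the base variable, so that $\rho'=0$. By \eqref{signs},
\[ v(\xi,J\xi)=2\pi r\tau c\,\Omega_\D(\zeta,J_S\zeta)-2\langle\rho'',G\rho''\rangle, \]
and the last term is independent of $c$. For a suitable $c>0$, the form $\Omega$ is symplectic while $v$ is degenerate at some point. So the bound $\tau>2\pi r/a$ alone is not sufficient.
\end{Rk}

\section{Singular fibres}

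\subsection{A variational potential}
Let $\Sigma$ be a regular fibre. Take any metric on $\cO(D)$, with $u_0=|\psi|^2$ and curvature $\Theta_0$. Multiplying it by $e^{-\varphi}$ changes these to $u_0e^{-\varphi}$ and $\Theta_0+\ddb\varphi$. So \eqref{vortex} is the Euler--Lagrange equation of the convex functional
\[ \mathcal E(\varphi)=\int_\Sigma\varphi\,(\omega-\Theta_0)+\tfrac14\|d\varphi\|^2+\int_\Sigma u_0e^{-\varphi}\omega. \]
Write $\Phi(u_0)=\min\mathcal E$.

Suppose that $u_1=u_0e^{-\varphi_0}$ has curvature $\Theta_1$. Translating the variable in $\mathcal E$ by $\varphi_0$ gives
\begin{equation}\label{cocycle}
\begin{split}
\Phi(u_0)-\Phi(u_1)&=\int_\Sigma\varphi_0(\omega-\Theta_0)+\tfrac14\|d\varphi_0\|^2\\
&=\int_\Sigma\varphi_0\big(\omega-\tfrac12(\Theta_0+\Theta_1)\big).
\end{split}
\end{equation}
For the vortex metric itself, $\Phi(u)=\tau a-2\pi r$.

Now consider a holomorphic family of smooth curves, with $\omega$ of type $(1,1)$, and a smooth metric on $\cO(\Delta)$ with total curvature $\Theta_0$. If $u=u_0e^{-\varphi}$ is the vortex metric, then
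\[ \cF(\Theta)-\cF(\Theta_0)=\ddb\,p_*\big(\varphi(\omega-\tfrac12(\Theta_0+\Theta))\big). \]
By \eqref{cocycle}, this says that
\begin{equation}\label{potential}
v=\cF(\Theta_0)+\ddb\,\Phi(u_0).
\end{equation}

The following estimate involves neither the curvature nor the spectrum of $\Sigma$, and so it remains useful as $\Sigma$ degenerates.

\begin{Lem}\label{key}
Suppose that $\omega-\Theta_0=m+d\gamma$ on $\Sigma$, where $0\leq m\leq Ku_0\,\omega$ for a constant $K>0$. Then
\[ (1-\log K)(\tau a-2\pi r)-\|\gamma\|^2\leq\Phi(u_0)\leq\int_\Sigma u_0\,\omega. \]
\end{Lem}

\begin{proof}
The upper bound is $\mathcal E(0)$. For the lower bound, we have
\begin{gather*}
u_0e^{-\varphi}\omega\geq e^{-\varphi-\log K}m\geq(1-\varphi-\log K)\,m,\\
\int\varphi\,d\gamma=-\int d\varphi\wedge\gamma\geq-\tfrac14\|d\varphi\|^2-\|\gamma\|^2.
\end{gather*}
Substitute these into $\mathcal E$, and use $\int m=\tau a-2\pi r$.
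\end{proof}

\subsection{Two facts about degenerations}
We shall meet proper holomorphic maps $p\colon Y\to T$ of complex manifolds of two kinds:
\begin{enumerate}
\item[(I)] $p$ is a family of connected nodal curves, generically smooth;
\item[(II)] $p$ is $f\times\mathrm{id}\colon X_\D\times V\to\D\times V$, where $V$ is a polydisc and $X_\D=f^{-1}(\D)$ is K\"ahler.
\end{enumerate}
We work near a point $0\in T$, and shrink $T$ as needed.

In both cases the smooth fibres have bounded area in any hermitian metric. This follows from the local model $xy=t_e$ in case (I), and from the K\"ahler condition in case (II). The $L^2$ norm of a one-form on a curve is conformally invariant. Hence a smooth one-form on $Y$ has bounded $L^2$ norm on the smooth fibres.

Let $C_i$ be the components of $Y_0$. Near a general point of $C_i$, choose a holomorphic function which is a coordinate on $C_i$ and on each sheet of the nearby smooth fibres. Use it to pull back a non-negative two-form with small support and integral $1$. Extension by zero gives a closed form $\beta_i$ on $Y$, non-negative on the fibres, with $\int_{C_k}\beta_i=\delta_{ik}$.

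Classes in $H^2(Y_0;\R)$ are determined by their periods on the $C_i$, and this group is the direct limit of $H^2$ over neighbourhoods of $Y_0$. So every closed two-form $\eta$ can be written, near $Y_0$, as
\begin{equation}\label{decomp}
\eta=\sum_i\Big(\int_{C_i}\eta\Big)\beta_i+d\gamma,\qquad\gamma\text{ smooth}.
\end{equation}

The second fact is a simple case of results of Varouchas \cite{Var}. We include a proof.

\begin{Lem}\label{bounded}
If $\eta,\eta'$ are smooth closed real $(1,1)$-forms on $Y$, then $p_*(\eta\wedge\eta')$ is locally $\ddb$ of a bounded function.
\end{Lem}

\begin{proof}
In case (I), cut off local potentials to obtain a smooth function $g$ such that $\eta-\ddb g$ vanishes near the nodes of $Y_0$. Then $p$ is a submersion on the support of $\eta-\ddb g$. Hence $p_*((\eta-\ddb g)\wedge\eta')$ is a smooth closed $(1,1)$-form. The remainder is $\ddb\,p_*(g\eta')$, and $p_*(g\eta')$ is bounded.

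In case (II), use semistable reduction \cite{KKMS}. This gives a cover $\nu(s)=s^k$ of $\D$, a nodal family $X'$ over the $s$-disc with smooth total space, and a proper map $X'\to X_\D$ identifying $X'$ with $\nu^*X_\D$ over the punctured disc. Our current is $k^{-1}(\nu\times\mathrm{id})_*$ of the corresponding current for $X'\times V$. The push-forward of a bounded potential by a finite map is bounded.
\end{proof}

\subsection{Arbitrary singular fibres}\label{arbitrary}
Let $\D$ be a disc about a critical value, with coordinate $t$. Adding to $\Omega$ a large multiple of $f^*(\ii\,dt\wedge d\bar t)$ makes it K\"ahler near $X_0$. This leaves the vortices unchanged, and adds the same smooth form to $v$ and to $\cF(\Theta_0)$. For local statements we may therefore assume that $\Omega$ is K\"ahler. Then $v$ is positive, by Theorem \ref{positive}.

\begin{Prop}\label{local}
Over $\D$, the form $v$ is locally integrable on $B$, and defines a closed current $\bar v$ with locally bounded potentials. For any smooth metric on $\cO(\Delta)$, the function $\Phi(u_0)$ is locally integrable, and
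\[ \bar v+2\pi\sum_E\mu(E)[E]=\cF(\Theta_0)+\ddb\,\Phi(u_0). \]
\end{Prop}

\begin{proof}
Work near a point $D\in E$. Since $B\to S$ is a submersion, locally $B=\D\times V$ and $E=\{0\}\times V$, and we are in case (II).

\emph{Step 1: the maximiser.} By Zariski's lemma \cite[III.8.2]{BHPV}, $Z^2\leq0$, with equality only for multiples of the whole fibre. On the fibre, the linear part of \eqref{mu} equals $2\pi r-\tau a<0$. So the maximum is attained, at $Z=\sum z_iC_i$, say. The first-order conditions are
\[ m_i:=\tau a_i-2\pi d_i-2\pi Z\cdot C_i\geq0,\qquad m_iz_i=0. \]

\emph{Step 2: a better reference metric.} Choose smooth metrics on the bundles $\cO(C_i)$, with canonical sections $\psi_i$ and curvatures $\Theta_{(i)}$. Put
\[ \varphi_0=-\sum z_i\log|\psi_i|^2,\qquad u_1=u_0e^{-\varphi_0},\qquad\Theta_1=\Theta_0+\sum z_i\Theta_{(i)}. \]
Off $t=0$, the function $u_1$ comes from a metric on $\cO(\Delta)$ with curvature $\Theta_1$. It is bounded above, since $z_i\geq0$.

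The form $\omega-\Theta_1$ is smooth on $Y$ and has period $m_i$ on $C_i$. By \eqref{decomp},
\[ \omega-\Theta_1=\sum m_i\beta_i+d\gamma. \]
Choose the $\beta_i$ with supports away from $\Delta$ and from the other components. If $m_i>0$ then $z_i=0$, so $u_1$ is bounded below on the support of $\beta_i$. Lemma \ref{key} therefore applies, with uniform constants, on all nearby smooth fibres. Hence $\Phi(u_1)$ is bounded.

\emph{Step 3: extension.} Off $E$, equation \eqref{potential} gives $v=\cF(\Theta_1)+\ddb\Phi(u_1)$. By Lemma \ref{bounded}, $v$ thus has a bounded plurisubharmonic potential on the complement of $E$. This potential extends to a bounded plurisubharmonic function across $E$, whose $\ddb$ puts no mass on $E$. So $v$ is locally integrable, and
\begin{equation}\label{ext}
\bar v=\cF(\Theta_1)+\ddb\,\Phi(u_1)
\end{equation}
as currents on $\D\times V$.

\emph{Step 4: comparison.} The Poincar\'e--Lelong formula gives
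\[ \ddb\varphi_0=\Theta_1-\Theta_0-2\pi[Z\times V]. \]
Multiply by the smooth closed form $\eta=\omega-\frac12(\Theta_0+\Theta_1)$, and push forward. By \eqref{cocycle}, the locally integrable function $p_*(\varphi_0\eta)$ equals $\Phi(u_0)-\Phi(u_1)$. Also
\[ \int_Z\eta=\sum(\tau a_i-2\pi d_i)z_i-\pi Z^2=-\mu(E). \]
Therefore
\[ \ddb\big(\Phi(u_0)-\Phi(u_1)\big)=\cF(\Theta_1)-\cF(\Theta_0)+2\pi\mu(E)[E]. \]
Together with \eqref{ext}, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It remains to compute the class and to pass to $H$. Choose a normalised connection $\nabla$ which, over the punctured discs $\D\setminus0$, is the Chern connection of the vortex metric. Alter that metric over smaller discs $\D'\Subset\D$ to obtain a smooth metric on $\cO(\Delta)$ over all of $Y$. Let $\nabla_0$ be its Chern connection over the discs, and $\nabla$ elsewhere.

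The curvature $\Theta_0$ of $\nabla_0$ represents $2\pi\delta$. Hence
\[ [\cF(\Theta_0)]=2\pi\big(\tau[\Omega]^{[1]}-\pi1^{[2]}\big). \]
Outside the discs $\D'$ we have $\cF(\Theta_0)=v$. The function $\Phi(u_0)-(\tau a-2\pi r)$ vanishes over $\D\setminus\D'$, so it extends by zero to $B$. Proposition \ref{local} now shows that
\[ \bar v+2\pi\sum\mu(E)[E]-\cF(\Theta_0) \]
is exact on $B$.

Finally, a closed positive $(1,1)$-current extends uniquely, as a closed positive current, across an analytic set of codimension two \cite{Har}. The extension puts no mass on that set. In the Lefschetz case this extends $\bar v$ to $H$, and its class is determined by its restriction to $B$.
\end{proof}

\subsection{Nodal fibres}
Consider a family of kind (I). Let $\omega$ be a closed real $(1,1)$-form on $Y$, positive on the smooth fibres. Let $\Delta$ be an effective divisor, and choose a smooth metric on $\cO(\Delta)$. We allow $\Delta$ to contain components of $Y_0$, and $\omega$ to vanish on some of them. Put
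\[ c_i=\int_{C_i}(\omega-\Theta_0),\qquad q(z)=\sum_ic_iz_i+\pi\sum_e\frac{(z_{e'}-z_{e''})^2}{\ell_e}. \]

\begin{Prop}\label{graph}
Suppose that $\sum c_i>0$, and that $u_0\,\omega|_{C_i}$ is not identically zero whenever $c_i>0$. Then, uniformly on the smooth fibres near $Y_0$,
\[ \Phi(u_0)=\min_{z_i\geq0}q(z)+O(1). \]
\end{Prop}

\begin{proof}
When $c_i>0$, choose $\beta_i$ with support where $u_0\,\omega$ is positive along the fibres. At each node use a chart $xy=t_e$ containing $\{|x|,|y|\leq1\}$ and disjoint from the supports of the $\beta_i$. Label it so that $\{y=0\}\subset C_{e'}$.

\emph{Step 1: the minimiser.} The dual graph is connected and $\sum c_i>0$, so the minimum is attained, at $z$, say. Put $I_e=(z_{e'}-z_{e''})/\ell_e$. The first-order conditions are
\[ m_i:=c_i+2\pi\sum_{e'=i}I_e-2\pi\sum_{e''=i}I_e\geq0,\qquad m_iz_i=0. \]
Since $\sum m_i=\sum c_i$, the $m_i$ are bounded independently of the fibre.

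The $I_e$ are bounded too. Indeed, sum $m_i-c_i$ over a set $\{i:z_i\geq h\}$. The result is $2\pi\sum|I_e|$, taken over the edges leaving that set, and every edge with $I_e\neq0$ leaves some such set.

Finally, if $m_i>0$ then $z_i=0$, and so $c_i\geq m_i>0$.

\emph{Step 2: a better reference metric.} Fix a cut-off function $\chi$ with values in $[0,1]$, equal to $1$ on $[0,\frac12]$ and to $0$ near $[1,\infty)$. Define $\varphi_0$ on a smooth fibre as follows. Outside the charts it equals $z_i$ on the piece near $C_i$. In the chart at $e$,
\[ \varphi_0=\begin{cases}z_{e'}+I_e\,\chi(|x|)\log|x|^2,&|x|\geq|y|,\\ z_{e''}-I_e\,\chi(|y|)\log|y|^2,&|y|\geq|x|.\end{cases} \]
The two expressions agree where $|x|,|y|\leq\frac12$, so $\varphi_0$ is smooth. Its values in the chart lie between $z_{e'}$ and $z_{e''}$. Hence $u_1=u_0e^{-\varphi_0}\leq u_0$.

Let $\vartheta'_e$ be $\ddb(\chi(|x|)\log|x|^2)$ on the collar $\frac12\leq|x|\leq1$, extended by zero. It is a smooth closed form on $Y$, with period $-2\pi$ on $C_{e'}$ and $0$ on the other components. Define $\vartheta''_e$ in the same way using $y$. On our fibre, $\omega-\Theta_1$ is the restriction of
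\[ \omega-\Theta_0-\sum_eI_e(\vartheta'_e-\vartheta''_e), \]
a form with period $m_i$ on $C_i$.

Apply \eqref{decomp} to the finitely many fixed forms $\omega-\Theta_0$, $\vartheta_e'$ and $\vartheta_e''$. Since the $I_e$ are bounded, we get $\omega-\Theta_1=\sum m_i\beta_i+d\gamma$ with $\|\gamma\|$ uniformly bounded. If $m_i>0$, then $c_i>0$ and $u_1=u_0$ on the support of $\beta_i$. Lemma \ref{key} gives $\Phi(u_1)=O(1)$.

\emph{Step 3: comparison.} Direct integration over the necks gives
\[ \tfrac14\|d\varphi_0\|^2=\pi\sum_eI_e^2\ell_e+O(1). \]
Writing $\omega-\Theta_0=\sum c_i\beta_i+d\gamma_0$, we also have
\[ \int\varphi_0(\omega-\Theta_0)=\sum c_iz_i-\int d\varphi_0\wedge\gamma_0. \]
On the half-neck $|x|\geq|y|$ we have $|dy|\leq|dx|$ along the fibre. There
\[ |d\varphi_0\wedge\gamma_0|\leq C|x|^{-1}\,\ii\,dx\wedge d\bar x, \]
which is integrable. The other half is symmetric, so $\int d\varphi_0\wedge\gamma_0=O(1)$. By \eqref{cocycle}, $\Phi(u_0)=q(z)+O(1)$.
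\end{proof}

\begin{proof}[Proof of Theorem \ref{nodal}]
For (a), apply Proposition \ref{graph} to $B\times_SX\to B$, where $c_i=\tau a_i-2\pi d_i$. Then use \eqref{potential} and Lemma \ref{bounded}.

For (b), we may assume that $\Omega$ is K\"ahler near the singular fibre. We use Ran's local description of $H$ \cite[Theorems 1--3 and their proofs]{Ran}. A point of $H\setminus B$ has ideal $(x^k,y^l)$ at the node, for some $k,l\geq1$. Near that point, $H$ has coordinates consisting of:
\begin{itemize}
\item two functions $t_1,t_2$ with $t=t_1t_2$;
\item the lower coefficients of monic polynomials $P(x)$ and $Q(y)$, of degrees $k-1$ and $l-1$;
\item coordinates for the part of the subscheme away from the node.
\end{itemize}
Near the node, the universal subscheme of $\{xy=t_1t_2\}$ is cut out by $xP+t_2Q$ and $t_1P+yQ$. In this chart, $H\setminus B=\{t_1=t_2=0\}$.

Replace $H\times_SX$ near the node by its small resolution
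\[ xs_1=t_2s_0,\qquad t_1s_1=ys_0,\qquad[s_0:s_1]\in\mathbb P^1. \]
The result is a family of kind (I) over our chart in $H$, unchanged over $H^\circ$. Its central fibre is $X_0$ with a rational curve $C_0$ inserted at the node. The two nodes on $C_0$ have smoothing parameters $t_1$ and $t_2$.

The equation $s_0P+s_1Q=0$ extends the universal divisor from the smooth fibres. This extension has degree $1$ on $C_0$, and contains no component of $X_0$. Its degrees on those components are therefore non-negative, with sum $r-1$. Pulling back $\omega$, we obtain
\[ c_0=-2\pi,\qquad c_i\geq\tau a_i-2\pi(r-1)\geq2\pi\quad(i\neq0). \]
So Proposition \ref{graph} applies.

Take $z_0=\ell_1\ell_2/(\ell_1+\ell_2)$, and $z_i=0$ for $i\neq0$. At this point $\partial q/\partial z_0=0$, and $\partial q/\partial z_i\geq c_i-2\pi\geq0$ for $i\neq0$. As $q$ is convex, this is its minimum on the orthant, with value $-\pi z_0$. By \eqref{potential} and Lemma \ref{bounded}, $v$ has a potential
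\[ \varrho=-\pi\frac{\ell_1\ell_2}{\ell_1+\ell_2}+O(1)=2\pi\,\frac{\log|t_1|\,\log|t_2|}{\log|t_1t_2|}+O(1) \]
on $\{t_1t_2\neq0\}$.

This function is plurisubharmonic and bounded above, so it extends plurisubharmonically to the whole chart. The extension is locally bounded off $\{t_1=t_2=0\}$. Hence $\ddb\varrho$ puts no mass on the singular fibre, and equals $\bar v$.
\end{proof}

\end{document}
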